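\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\title{Matroid flat counts are log-concave along every chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The conjectures of Rota and Mason on the numbers $W_k$ of flats of a matroid were recently disproved. We show that the strongest of them holds pointwise in every matroid. Each flat of rank $k$ has a canonical growth rate, these rates average to $W_{k+1}/W_k$, and they satisfy Mason's inequality, with Mason's constant, along every chain of flats. We deduce a structure theorem for all counterexamples to Mason's conjecture. We also show that the normalized matching property implies Mason's conjecture and that the Sperner property implies Rota's, and we determine all possible patterns of matchings between consecutive ranks of a geometric lattice.
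\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a simple matroid of rank $r$ on $n$ elements. Write $\cL_k$ for its set of rank $k$ flats, and put $W_k=\abs{\cL_k}$. Rota \cite{Rota71} conjectured that $W_0,\dots,W_r$ is unimodal, and Mason \cite{Mason72} proposed three successively stronger forms of log-concavity. The strongest is the following.

\begin{conjecture}\label{conj}
For every $0<k<r$,
\[
    W_k^2\ \ge\ c_k\,W_{k-1}W_{k+1},\qquad\text{where}\quad c_k=\frac{k+1}{k}\cdot\frac{n-k+1}{n-k}.
\]
\end{conjecture}

All of these conjectures are false. Larson \cite{Larson26} found graphs whose flat counts are not log-concave. Divoux, Lowen, and Wang \cite{DLW26} turned these into counterexamples to unimodality, and the four authors then showed that any number of peaks can occur \cite{DLLW26}.

Two parts of the original picture have survived. The sequence increases up to its middle, by the top-heavy theorem of Huh and Wang \cite{HW17} and Braden, Huh, Matherne, Proudfoot, and Wang \cite{BHMPW}. The case $k=2$ of Conjecture~\ref{conj} was proved by Dong, Liu, and Mao \cite{DLM26}, after work of Stonesifer \cite{Stonesifer75} and Seymour \cite{Seymour82}. We prove a form of Conjecture~\ref{conj} that holds at every index in every matroid.

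The conjecture says that the ratio $W_{k+1}/W_k$ drops by a factor of at least $c_k$ at each step. We localize this ratio as follows. Let every flat of rank $k+1$ divide one unit of mass among the rank $k$ flats that it contains. Do this as evenly as possible, so that the sum of the squares of the amounts received is smallest. The amount $\sigma(F)$ received by a flat $F$ is then uniquely determined, and we call it the \emph{growth rate} of $F$. Its average over $\cL_k$ is $W_{k+1}/W_k$. The rates in different ranks come from separate optimization problems, but our main theorem ties them together.

\begin{theorem}\label{thm:main}
Let $0<k<r$, and let $G\subset F$ be flats of ranks $k-1$ and $k$. Then
\[
    \sigma(G)\ \ge\ c_k\,\sigma(F).
\]
\end{theorem}

Uniform matroids give equality for all $k\le r-2$. To explain the title, take a maximal chain of flats $\mathbf F=(F_0,\dots,F_r)$ and put
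\[
    W_k(\mathbf F)=\sigma(F_0)\sigma(F_1)\cdots\sigma(F_{k-1}).
\]
There is a random maximal chain with $\mathbb E\,W_k(\mathbf F)=W_k$ for all $k$ (Lemma~\ref{lem:chain}). Theorem~\ref{thm:main} says that each of the sequences $(W_k(\mathbf F))_k$ satisfies Conjecture~\ref{conj}. Log-concavity is lost only on averaging, as in Simpson's paradox.

This forces a common structure on all counterexamples. In Larson's graphs, at the index $k$ where log-concavity fails, almost all flats of rank $k-1$ contain a certain edge and almost all flats of rank $k+1$ avoid it. Every severe failure involves such a separation of the two ranks.

\begin{theorem}\label{thm:structure}
For every $0<k<r$ there are sets $X\subseteq\cL_{k-1}$ and $Y\subseteq\cL_{k+1}$ with
\[
    \frac{\abs X}{W_{k-1}}+\frac{\abs Y}{W_{k+1}}\ \le\ \frac{W_k}{\sqrt{c_kW_{k-1}W_{k+1}}}
\]
such that no flat in $\cL_{k-1}\setminus X$ is contained in a flat in $\cL_{k+1}\setminus Y$.
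\end{theorem}

Growth rates also connect the two conjectures with the matching theory of Harper and Rota \cite{HR71}. Ranks $k$ and $k+1$ have the \emph{normalized matching property} if, for each $X\subseteq\cL_k$, at least $\abs X W_{k+1}/W_k$ flats of rank $k+1$ contain a member of $X$.

\begin{corollary}\label{cor:nmp}
The inequality of Conjecture~\ref{conj} holds at $k$ if ranks $k-1$ and $k$, or ranks $k$ and $k+1$, have the normalized matching property. In particular, it holds if the automorphism group of $M$ is transitive on any one of $\cL_{k-1}$, $\cL_k$, $\cL_{k+1}$.
\end{corollary}

The lattice of flats is \emph{Sperner} if no antichain has more than $\max_kW_k$ members. Rota asked whether partition lattices are Sperner \cite{Rota67}. The property fails for some geometric lattices \cite{DG71}, including large partition lattices \cite{Canfield78}. It turns out to imply unimodality, one lattice at a time. Below, $x_+=\max(x,0)$, and we set $W_{r+1}=0$ and give the flat of rank $r$ growth rate $0$.

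\begin{theorem}\label{thm:width}
The largest antichain of flats has size
\[
    \sum_F\bigl(1-\sigma(F)\bigr)_+\ \ge\ \sum_{k=0}^r(W_k-W_{k+1})_+ .
\]
In particular, Rota's conjecture holds for every matroid whose lattice of flats is Sperner.
\end{theorem}

Finally, Rota's conjecture becomes true when inequalities are replaced by matchings. For $0\le k<r$, an \emph{upward matching at $k$} is an injection $\cL_k\to\cL_{k+1}$ sending each flat to a flat containing it. A \emph{downward matching at $k$} is an injection $\cL_{k+1}\to\cL_k$ sending each flat to a flat contained in it.

\begin{theorem}\label{thm:matchings}
Let $r\ge2$. For every matroid of rank $r$ there are integers $a$ and $b$ such that an upward matching at $k$ exists exactly when $k<a$, and a downward matching at $k$ exists exactly when $k\ge b$. The lattice of flats is Sperner if and only if $b\le a$. A pair $(a,b)$ arises from some matroid of rank $r$ if and only if
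\[
    r/2\le a\le r-1\qquad\text{and}\qquad \max(a-1,\,r-a)\le b\le r-1.
\]
\end{theorem}

For partition lattices, the ranks at which these matchings exist were studied by Canfield \cite{Canfield93}. Our proofs are elementary, except that the classification in Theorem~\ref{thm:matchings} uses the top-heavy theorem. We first weight the flats of rank $k+1$ so as to make the incidences nearly regular. We then count pairs of rank $k$ flats in two ways, by their meets and by their joins. A coloring by greedy bases produces Mason's constant.

\subsection*{Overview of later sections.}
Section~\ref{sec:prelim} fixes notation and describes the idea of the proof and its sources. Section~\ref{sec:rates} establishes the basic properties of growth rates. Section~\ref{sec:pairs} contains the count of pairs and the choice of weights. These are combined in Section~\ref{sec:proof} to prove Theorems~\ref{thm:main} and~\ref{thm:structure} and Corollary~\ref{cor:nmp}. Theorems~\ref{thm:width} and~\ref{thm:matchings} are proved in Sections~\ref{sec:antichains} and~\ref{sec:matchings}.

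\section{Preliminaries}\label{sec:prelim}
Our matroid terminology follows \cite{Oxley}, and $E$ denotes the ground set of $M$. Simplification does not change the lattice of flats, so nothing is lost by taking $M$ to be simple. We write $F\lessdot S$, and say that $S$ \emph{covers} $F$, if $F\subset S$ are flats whose ranks differ by one. The sets $S\setminus F$, as $S$ runs over the covers of $F$, partition $E\setminus F$. Together with containing $E$ and being closed under intersection, this property characterizes the families of flats of matroids. Two distinct covers of a flat $G$ of rank $k-1$ intersect in $G$ and span a flat of rank $k+1$.

For $X\subseteq\cL_k$, the upper and lower \emph{shadows} of $X$ are
\[
    \nabla X=\{S: F\lessdot S\text{ for some }F\in X\},\qquad
    \Delta X=\{G: G\lessdot F\text{ for some }F\in X\}.
\]
In Section~\ref{sec:matchings} we use the top-heavy theorem in the following form.

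\begin{theorem}[{\cite[Theorem 1.1]{BHMPW}}]\label{thm:topheavy}
If $0\le j\le k\le r-j$, then there is an injection $\iota\colon\cL_j\to\cL_k$ with $F\subseteq\iota(F)$ for all $F\in\cL_j$.
\end{theorem}

The reason to expect Theorem~\ref{thm:main} is that passing from a flat to one of its covers decreases the number of flats immediately above it and increases the number immediately below. If these two numbers depend only on the rank, log-concavity follows by double counting. In general they vary greatly within a rank, and the comparison has to be made on suitable subfamilies.

Comparisons of this kind underlie the theorems on disjoint saturated chains of Lehman and Ron \cite{LR01} and Logan and Shahriari \cite{LS04}; see also \cite{BGJJ}. They also underlie Pl\"unnecke's inequality in additive combinatorics \cite{Plunnecke70,Petridis11}. Indeed, the Hasse diagram of a geometric lattice is a commutative graph in Pl\"unnecke's sense, and his inequality gives our key Lemma~\ref{lem:expansion} with $1$ in place of $c_k$. That weaker statement would suffice for Theorem~\ref{thm:width} and for the existence of $a$ and $b$ in Theorem~\ref{thm:matchings}. The argument of Section~\ref{sec:pairs} is needed to reach the sharp constant.

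Two further ingredients are standard. The vector of growth rates in a given rank is the lexicographically optimal base, in the sense of Fujishige \cite{Fujishige80}, of the polymatroid $X\mapsto\abs{\nabla X}$. Our weights come from a variant of Sinkhorn's matrix scaling \cite{Sinkhorn64}, and their use here was suggested by the handicap argument of Yu and Zhao for the joints problem \cite{YZ23}. We prove what we need about both.

\section{Growth rates}\label{sec:rates}
Fix $0\le k<r$. An \emph{allocation} assigns a real number $\omega(F,S)\ge0$ to each pair $F\lessdot S$ with $F\in\cL_k$, subject to $\sum_{F}\omega(F,S)=1$ for each $S\in\cL_{k+1}$. Its \emph{load vector} is $F\mapsto\sum_S\omega(F,S)$. The load vectors form a nonempty polytope in $\mathbb R^{\cL_k}$, so exactly one of them has the least Euclidean norm. This is the vector $\sigma$ of growth rates. It satisfies
\begin{equation}\label{eq:sum}
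    \sum_{F\in\cL_k}\sigma(F)=W_{k+1}.
\end{equation}
From now on, $\omega$ denotes an allocation with load vector $\sigma$, chosen once for each rank. For $X\subseteq\cL_k$ we write $\sigma(X)=\sum_{F\in X}\sigma(F)$.

\begin{lemma}\label{lem:rates}
Let $0\le k<r$ and $t>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
    \item If $\omega(F,S)>0$, then $\sigma(F)\le\sigma(F')$ for every $F'\lessdot S$.
    \item Every $X\subseteq\cL_k$ satisfies $\sigma(X)\le\abs{\nabla X}$. Equality holds for $X=\{F\in\cL_k:\sigma(F)<t\}$.
    \item Every $F\in\cL_k$ has $\sigma(F)>0$.
    \item Let $\cP=\{F\in\cL_k:\sigma(F)\ge t\}$ and $\cS=\cL_{k+1}\setminus\nabla(\cL_k\setminus\cP)$. Then $\Delta\cS=\cP$ and $\abs\cS=\sigma(\cP)$, and every $Z\subseteq\cP$ satisfies $\abs{\nabla Z\cap\cS}\ge t\abs Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\omega(F,S)>0$ and $\sigma(F')<\sigma(F)$, then moving a small part of the mass of $S$ from $F$ to $F'$ decreases the norm of the load vector. This proves (i).

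The flats in $X$ receive mass only from $\nabla X$, which gives the inequality in (ii). If $X=\{\sigma<t\}$, then by (i) each member of $\nabla X$ gives all of its mass to $X$, so equality holds. For small $t$ this set is $\{\sigma=0\}$. Its upper shadow is therefore empty, and since $k<r$ the set itself is empty. This proves (iii).

The family $\cS$ consists of the flats of rank $k+1$ whose rank $k$ subflats all lie in $\cP$. Thus $\Delta\cS\subseteq\cP$, and the members of $\cS$ give all of their mass to $\cP$. By (i), the members of $\cP$ receive mass only from $\cS$. Hence $\abs\cS=\sigma(\cP)$, and $\abs{\nabla Z\cap\cS}\ge\sigma(Z)\ge t\abs Z$ for $Z\subseteq\cP$. Taking $Z$ to be a single flat shows that $\cP\subseteq\Delta\cS$.
\end{proof}

We next construct the random chain mentioned in the introduction. Start from $F_0=\varnothing$. Given $F_k=F$ with $k<r$, let $F_{k+1}=S$ with probability $\omega(F,S)/\sigma(F)$.

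\begin{lemma}\label{lem:chain}
This random chain $\mathbf F$ satisfies $\mathbb E\,W_k(\mathbf F)=W_k$ for $0\le k\le r$.
\end{lemma}
\begin{proof}
The growth rates cancel against the denominators of the transition probabilities, leaving
\[
    \mathbb E\,W_k(\mathbf F)=\sum_{F_0\lessdot\dots\lessdot F_k}\ \prod_{i=0}^{k-1}\omega(F_i,F_{i+1}).
\]
Summing over $F_0,F_1,\dots,F_{k-1}$ in turn gives $1$ for each $F_k\in\cL_k$.
\end{proof}

\section{Counting pairs of flats}\label{sec:pairs}
In this section we fix $0<k<r$ and a linear order on $E$. For $S\in\cL_{k+1}$ and $P\lessdot S$, call the least element of $S\setminus P$ the \emph{color of $P$ in $S$}.

\begin{lemma}\label{lem:color}
Let $S\in\cL_{k+1}$.
\begin{enumerate}[label=\textup{(\roman*)}]
    \item The flats covered by $S$ have at most $k+1$ different colors in $S$.
    \item If $G\lessdot P\lessdot S$, then there is a flat $P'$ with $G\lessdot P'\lessdot S$ whose color in $S$ differs from that of $P$.
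\end{enumerate}
\end{lemma}
\begin{proof}
If $e$ is the color of $P$, then the flat $P$ contains all elements of $S$ smaller than $e$ but does not contain $e$. So no color is spanned by the smaller colors. The colors thus form an independent subset of $S$, which proves (i).

For (ii), the flats strictly between $G$ and $S$ partition $S\setminus G$, and there are at least two of them. Let $e$ be the least element of $S\setminus G$. Exactly one of these flats contains $e$, and its color is not $e$. All the others have color $e$. Hence two colors occur among them.
\end{proof}

We will apply the next lemma to a graph whose vertices are covers of a single flat.

\begin{lemma}\label{lem:graph}
Consider a simple graph with $d\ge2$ vertices, none of them isolated, and positive edge weights $v_{ij}=v_{ji}$. Let $z_i=\sum_{j\sim i}v_{ij}$. Then
\[
    \sum_{i\sim j}\frac{v_{ij}^2}{z_iz_j}\ \ge\ \frac d{d-1},
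\]
where the sum is over ordered pairs of adjacent vertices.
\end{lemma}
\begin{proof}
Put $z=\sum_iz_i=\sum_{i\sim j}v_{ij}$. We have $\sum_{i\sim j}z_iz_j\le z^2-\sum_iz_i^2\le(1-1/d)z^2$. The Cauchy--Schwarz inequality now gives
\[
    z^2\le\Bigl(\sum_{i\sim j}\frac{v_{ij}^2}{z_iz_j}\Bigr)\Bigl(\sum_{i\sim j}z_iz_j\Bigr)\le\Bigl(\sum_{i\sim j}\frac{v_{ij}^2}{z_iz_j}\Bigr)\frac{d-1}{d}\,z^2. \qedhere
\]
\end{proof}

Now let $\cS\subseteq\cL_{k+1}$ and $Z\subseteq\Delta\cS$. Given positive weights $(v_S)_{S\in\cS}$, define
\[
    y_P=\sum_{S\in\cS,\ P\lessdot S}v_S\quad(P\in Z),\qquad
    m_S=\sum_{P\in Z,\ P\lessdot S}\frac{v_S}{y_P}\quad(S\in\cS).
\]
In words, each member of $Z$ divides one unit among its covers in $\cS$ in proportion to their weights, and $S$ receives $m_S$. In particular,
\begin{equation}\label{eq:mass}
    \sum_{S\in\cS}m_S=\abs Z.
\end{equation}

\begin{lemma}\label{lem:moment}
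Let $X\subseteq\Delta\Delta\cS$ and $Z=\nabla X\cap\Delta\cS$. For every choice of positive weights,
\[
    \sum_{S\in\cS}m_S^2\ \ge\ c_k\abs X.
\]
\end{lemma}
\begin{proof}
Call an ordered pair $(P,P')$ of members of $Z$ \emph{good} if they are covered by a common flat $S\in\cS$ and have different colors in $S$. Such an $S$ is the span of $P\cup P'$, so it is unique. Give the pair the value $v_S^2/(y_Py_{P'})$, and let $T$ be the total value of the good pairs.

We first group the pairs by their joins. Fix $S\in\cS$, and write $m_S=\sum_em_{S,e}$, where $m_{S,e}$ is the contribution of the flats of color $e$. By Lemma~\ref{lem:color}(i), the good pairs spanning $S$ have total value
\[
    m_S^2-\sum_em_{S,e}^2\ \le\ \Bigl(1-\frac1{k+1}\Bigr)m_S^2.
\]
Therefore
\begin{equation}\label{eq:upper}
    T\le\frac k{k+1}\sum_{S\in\cS}m_S^2.
\end{equation}

We next group the pairs by their meets. Fix $G\in X$. Form a graph whose vertices are the members of $Z$ covering $G$; there is at least one, since $G\in\Delta\Delta\cS$. Join $P$ to $P'$ when $(P,P')$ is good, and give this edge the weight $v_S$ of the flat $S$ that they span. Let $P$ be a vertex, and let $S\in\cS$ cover $P$. Every flat strictly between $G$ and $S$ lies in $\nabla X\cap\Delta\cS=Z$. So by Lemma~\ref{lem:color}(ii), some edge at $P$ has span $S$. Distinct flats $S$ give distinct edges, and hence the weighted degree $z_P$ satisfies $z_P\ge y_P>0$. The number $d$ of vertices is at most $\abs{E\setminus G}\le n-k+1$. By Lemma~\ref{lem:graph}, the good pairs with intersection $G$ have total value at least
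\[
    \frac d{d-1}\ \ge\ \frac{n-k+1}{n-k}.
\]
Summing over $G\in X$ gives $T\ge\frac{n-k+1}{n-k}\abs X$. Together with \eqref{eq:upper}, this proves the lemma.
\end{proof}

It remains to choose weights for which all of the $m_S$ are small.

\begin{lemma}\label{lem:scaling}
Let $Z\subseteq\Delta\cS$ and $t>0$. Suppose that $\abs{\nabla Z'\cap\cS}\ge t\abs{Z'}$ for all $Z'\subseteq Z$. Then for each $\lambda>1/t$ there are positive weights with $m_S\le\lambda$ for all $S\in\cS$.
\end{lemma}
\begin{proof}
For $x\in[0,\infty)^{\cS}$, take $v_S=\exp(-x_S)$ and set
\[
    \Phi(x)=\lambda\sum_{S\in\cS}x_S+\sum_{P\in Z}\log y_P.
\]
Let $\xi_P$ be the least value of $x_S$ over the covers $S\in\cS$ of $P$, so that $\log y_P\ge-\xi_P$. For $u\ge0$, the hypothesis applied to $Z'=\{P\in Z:\xi_P>u\}$ gives
\[
    t\abs{\{P\in Z:\xi_P>u\}}\le\abs{\{S\in\cS:x_S>u\}}.
\]
Integrating over $u$ yields $t\sum_P\xi_P\le\sum_Sx_S$. Thus $\Phi(x)\ge(\lambda-1/t)\sum_Sx_S$, and so $\Phi$ attains a minimum on $[0,\infty)^{\cS}$. Any coordinate can be increased within this domain, so at the minimum
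\[
    0\le\frac{\partial\Phi}{\partial x_S}=\lambda-m_S\qquad\text{for all }S\in\cS. \qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
The previous two sections combine to show that the flats of high growth rate expand well over their own shadow.

\begin{lemma}\label{lem:expansion}
Let $0<k<r$ and $t>0$, and let $\cP=\{P\in\cL_k:\sigma(P)\ge t\}$. Then every $X\subseteq\Delta\cP$ satisfies
\[
    \abs{\nabla X\cap\cP}\ \ge\ c_k\,t\abs X.
\]
\end{lemma}
\begin{proof}
Take $\cS$ as in Lemma~\ref{lem:rates}(iv), so that $\Delta\cS=\cP$, and let $Z=\nabla X\cap\cP$. The same lemma verifies the hypothesis of Lemma~\ref{lem:scaling}. So for each $\lambda>1/t$ we may choose weights with all $m_S\le\lambda$. By Lemma~\ref{lem:moment} and \eqref{eq:mass},
\[
    c_k\abs X\le\sum_{S\in\cS}m_S^2\le\lambda\sum_{S\in\cS}m_S=\lambda\abs Z.
\]
Now let $\lambda$ tend to $1/t$.
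\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $t=\sigma(F)$, which is positive by Lemma~\ref{lem:rates}(iii), and let $\cP$ be as in Lemma~\ref{lem:expansion}. Then $G\in\Delta\cP$, so it is enough to show that
\[
    X=\{G'\in\Delta\cP:\sigma(G')<c_kt\}
\]
is empty. Consider $P\in\nabla X\cap\cP$. All flats covered by $P$ lie in $\Delta\cP$, and one of them has growth rate less than $c_kt$. By Lemma~\ref{lem:rates}(i), applied in rank $k-1$, the flat $P$ gives all of its mass to $X$. Hence, by Lemma~\ref{lem:expansion},
\[
    \sigma(X)\ge\abs{\nabla X\cap\cP}\ge c_kt\abs X.
\]
This contradicts the definition of $X$ unless $X$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Put $t=\sqrt{W_{k+1}/(c_kW_{k-1})}$ and let $\cP$ be as in Lemma~\ref{lem:expansion}. Take $X=\Delta\cP$ and $Y=\nabla(\cL_k\setminus\cP)$. If $G\subset S$ are flats of ranks $k-1$ and $k+1$, choose a flat strictly between them. If it lies in $\cP$ then $G\in X$, and otherwise $S\in Y$. Lemma~\ref{lem:expansion} gives $\abs X\le\abs\cP/(c_kt)$, and Lemma~\ref{lem:rates}(ii) gives $\abs Y\le t(W_k-\abs\cP)$. Therefore
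\[
    \frac{\abs X}{W_{k-1}}+\frac{\abs Y}{W_{k+1}}
    \le\frac{\abs\cP}{c_ktW_{k-1}}+\frac{t(W_k-\abs\cP)}{W_{k+1}}
    =\frac{W_k}{\sqrt{c_kW_{k-1}W_{k+1}}}. \qedhere
\]
\end{proof}

Averaging Theorem~\ref{thm:main} gives two inequalities for the numbers $W_k$ themselves.

\begin{lemma}\label{lem:average}
For $0<k<r$,
\[
    c_kW_{k+1}\le\sum_{G\in\cL_{k-1}}\sigma(G)^2
    \qquad\text{and}\qquad
    c_kW_{k-1}\le\sum_{F\in\cL_k}\frac1{\sigma(F)}.
\]
\end{lemma}
\begin{proof}
Sum the inequalities $c_k\sigma(F)\le\sigma(G)$ and $c_k/\sigma(G)\le1/\sigma(F)$ over all pairs $G\lessdot F$ with $F\in\cL_k$, using the weights $\omega(G,F)$. These weights add up to $1$ for fixed $F$, and to $\sigma(G)$ for fixed $G$. The first inequality then follows from \eqref{eq:sum}, and the second is immediate.
\end{proof}

The first inequality bounds the failure of Conjecture~\ref{conj} by a variance. If $G$ is a uniformly random flat of rank $k-1$, it reads
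\begin{equation}\label{eq:variance}
    c_k\,\frac{W_{k-1}W_{k+1}}{W_k^2}\ \le\ 1+\frac{\operatorname{Var}\sigma(G)}{(\mathbb E\,\sigma(G))^2}.
\end{equation}
Since $\sigma$ has the least norm, it may be replaced here by the load vector of any allocation.

\begin{proof}[Proof of Corollary~\ref{cor:nmp}]
If $\sigma$ is constant on $\cL_j$, its value there is $W_{j+1}/W_j$. When $j=k-1$ or $j=k$, the corresponding inequality of Lemma~\ref{lem:average} is then that of Conjecture~\ref{conj}. We show that each hypothesis puts us in this situation.

Suppose that ranks $j$ and $j+1$ have the normalized matching property. Let $X\subseteq\cL_j$ be the set on which $\sigma$ is smallest. By Lemma~\ref{lem:rates}(ii), the smallest value is $\abs{\nabla X}/\abs X\ge W_{j+1}/W_j$. It is thus at least the average, and $\sigma$ is constant on $\cL_j$.

By uniqueness, $\sigma$ is invariant under automorphisms. So transitivity on $\cL_{k-1}$ or $\cL_k$ makes $\sigma$ constant there. Under transitivity on $\cL_{k+1}$, the number $\min_{F\lessdot S}\sigma(F)$ is the same for all $S\in\cL_{k+1}$. By parts (i) and (iii) of Lemma~\ref{lem:rates}, every flat of rank $k$ attains this minimum for some $S$, so $\sigma$ is constant on $\cL_k$.
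\end{proof}

\section{Antichains}\label{sec:antichains}
We prove a weighted form of Theorem~\ref{thm:width}. Its hypothesis admits all log-concave weights, and it holds with equality for $w_k=t^k/\binom nk$.

\begin{theorem}\label{thm:weighted}
Let $w_0,\dots,w_r$ be positive numbers with $w_{k-1}w_{k+1}\le c_kw_k^2$ for $0<k<r$, and put $w_{r+1}=0$. Give each flat of rank $k$ the weight $w_k$. Then the largest weight of an antichain of flats is
\[
    \sum_{k=0}^r\ \sum_{F\in\cL_k}\bigl(w_k-w_{k+1}\sigma(F)\bigr)_+.
\]
\end{theorem}
\begin{proof}
Antichains are exactly the sets of minimal members of upward closed families $U$ of flats. Write $U_k=U\cap\cL_k$ and $U_{-1}=\varnothing$. The minimal members of rank $k$ form the set $U_k\setminus\nabla U_{k-1}$, and $\nabla U_{k-1}\subseteq U_k$. By Lemma~\ref{lem:rates}(ii), the weight of the antichain is
\begin{equation}\label{eq:antichain}
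    \sum_{k=0}^r\bigl(w_k\abs{U_k}-w_{k+1}\abs{\nabla U_k}\bigr)
    \ \le\ \sum_{k=0}^r\ \sum_{F\in U_k}\bigl(w_k-w_{k+1}\sigma(F)\bigr).
\end{equation}
This proves the upper bound.

To attain it, take $U_k=\{F\in\cL_k:w_{k+1}\sigma(F)<w_k\}$. Then $E\in U_r$. If $0<k<r$ and $F$ covers a flat $G\in U_{k-1}$, then Theorem~\ref{thm:main} gives
\[
    w_{k+1}\sigma(F)\le\frac{w_{k+1}\sigma(G)}{c_k}<\frac{w_{k-1}w_{k+1}}{c_kw_k}\le w_k,
\]
so $F\in U_k$. The family $U$ is therefore upward closed. By Lemma~\ref{lem:rates}(ii), it gives equality in \eqref{eq:antichain}, and it consists of exactly the flats whose terms are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Taking $w_0=\dots=w_r=1$ gives the formula. By \eqref{eq:sum},
\begin{equation}\label{eq:level}
    \sum_{F\in\cL_k}\bigl(1-\sigma(F)\bigr)_+\ \ge\ (W_k-W_{k+1})_+
\end{equation}
for each $k$, which gives the inequality. Choose $m$ with $W_m$ largest. Since $W_m=\sum_{k\ge m}(W_k-W_{k+1})$, we have
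\begin{equation}\label{eq:descent}
    \sum_{k=0}^r(W_k-W_{k+1})_+=W_m+\sum_{k<m}(W_k-W_{k+1})_++\sum_{k\ge m}(W_{k+1}-W_k)_+.
\end{equation}
If the lattice is Sperner, the last two sums vanish, and so the sequence is unimodal.
\end{proof}

\section{Matchings}\label{sec:matchings}
Growth rates detect matchings in both directions.

\begin{lemma}\label{lem:hall}
Let $0\le k<r$. There is an upward matching at $k$ if and only if $\sigma\ge1$ on $\cL_k$. There is a downward matching at $k$ if and only if $\sigma\le1$ on $\cL_k$.
\end{lemma}
\begin{proof}
We use Hall's theorem. If $\sigma\ge1$ on $\cL_k$, then $\abs{\nabla X}\ge\sigma(X)\ge\abs X$ for all $X\subseteq\cL_k$. Otherwise $X=\{\sigma<1\}$ has $\abs{\nabla X}=\sigma(X)<\abs X$, by Lemma~\ref{lem:rates}(ii).

If $\sigma\le1$ on $\cL_k$, then $\abs Y\le\sigma(\Delta Y)\le\abs{\Delta Y}$ for all $Y\subseteq\cL_{k+1}$. Otherwise apply Lemma~\ref{lem:rates}(iv) with $t$ equal to the largest value of $\sigma$ on $\cL_k$. It gives $\abs\cS=t\abs\cP>\abs\cP=\abs{\Delta\cS}$.
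\end{proof}

The next construction provides matroids in which neither kind of matching exists over a prescribed interval of ranks.

\begin{lemma}\label{lem:construction}
Let $a,b,r$ be integers with $1\le r/2\le a<b\le r-1$. There is a simple matroid of rank $r$ that has an upward matching at $a-1$ but not at $a$, and a downward matching at $b$ but not at $b-1$.
\end{lemma}
\begin{proof}
Put $s=2a$. Then $s\ge r\ge a+2$, so $s\ge4$. Choose a prime $q>2b$, and let $N$ be the rank $s$ matroid of the vectors $A\cup B\subset\mathbb F_q^s$, where
\[
    A=\{(1,x):x\in\mathbb F_q^{s-1}\},\qquad
    B=\{(0,1,u,\dots,u^{s-2}):1\le u\le2b\}.
\]
The set $B$ is a hyperplane of $N$, and any $s-1$ of its elements are independent. So the flats disjoint from $A$ are $B$ itself and its subsets of size at most $s-2$. Call the other flats \emph{affine}. Intersection with $A$ is an inclusion-preserving bijection from the affine flats of rank $k$ to the affine subspaces of $A$ of dimension $k-1$, and its inverse also preserves inclusion. An affine flat other than $A\cup B$ contains at most $s-2$ elements of $B$.

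Now remove $B$ from the family of flats and add all of its subsets of size $s-1$. This is the relaxation of a stressed hyperplane \cite{FNV23}, and the flat axioms are easily checked. The new family is closed under intersection, since a new member meets any other proper member in a subset of $B$ of size at most $s-2$. Each new member has the single cover $A\cup B$. The only old members whose covers change are the subsets $T\subset B$ of size $s-2$, and for these the block $B\setminus T$ of the partition is split into singletons. We obtain a simple matroid $N'$ of rank $s$. For $k\le s-1$, its flats of rank $k$ are the affine flats of rank $k$ and the $k$-element subsets of $B$.

Let $M$ be the truncation of $N'$ to rank $r$. It has the same flats as $N'$ in ranks at most $r-1$. Theorem~\ref{thm:topheavy}, applied to $N'$, gives an upward matching at $a-1$.

Let $a\le k\le r-2$, and consider the incidences between affine flats of ranks $k$ and $k+1$. This bipartite graph is biregular, with degrees
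\[
    \frac{q^{s-k}-1}{q-1}\quad\text{in rank }k,\qquad
    \frac{q(q^k-1)}{q-1}\quad\text{in rank }k+1.
\]
The first degree is smaller, since $s-k\le k$. So there are fewer affine flats of rank $k+1$ than of rank $k$, and the former can be matched into the latter. All covers of an affine flat are affine. Taking $k=a$, we see that there is no upward matching at $a$.

The $\binom{2b}b$ subsets of $B$ of size $b$ are flats of $M$, and their lower shadow has only $\binom{2b}{b-1}$ members. So there is no downward matching at $b-1$. If $b=r-1$, a downward matching at $b$ exists trivially. If $b\le r-2$, match the affine flats of rank $b+1$ into those of rank $b$ as above. Match the $(b+1)$-element subsets of $B$ into its $b$-element subsets, which is again possible by biregularity. Together these form a downward matching at $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matchings}]
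Let $0<k<r$. Every flat of rank $k-1$ has a cover, and every flat of rank $k$ covers some flat. So Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:minmax}
    \min_{\cL_{k-1}}\sigma\ge c_k\min_{\cL_k}\sigma
    \qquad\text{and}\qquad
    \max_{\cL_{k-1}}\sigma\ge c_k\max_{\cL_k}\sigma.
\end{equation}
Since $c_k>1$, the existence of $a$ and $b$ follows from Lemma~\ref{lem:hall}. At $r-1$ there is a downward matching and no upward matching, so $a,b\le r-1$. At $0$ the opposite holds, so $a,b\ge1$.

Equality holds in \eqref{eq:level} exactly when $\sigma-1$ does not take both signs on $\cL_k$, that is, when $k<a$ or $k\ge b$. If $b>a$, the inequality is strict at $k=a$. Then Theorem~\ref{thm:width} and \eqref{eq:descent} show that the lattice is not Sperner. If $b\le a$, then $\sigma\ge1$ in ranks below $a$ and $\sigma\le1$ in all other ranks. The largest antichain then has size $\sum_{k\ge a}(W_k-W_{k+1})=W_a$, and the lattice is Sperner.

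We turn to the remaining constraints on $(a,b)$. Theorem~\ref{thm:topheavy} gives an upward matching at every $k<r/2$, so $a\ge r/2$. If $b\le a-2$, then $\sigma=1$ throughout both $\cL_b$ and $\cL_{b+1}$, contrary to \eqref{eq:minmax}. Thus $b\ge a-1$. It remains to show that $a+b\ge r$, which is clear if $b\ge a$. If $b=a-1$, then $\sigma=1$ on $\cL_{a-1}$, and so $\sigma<1$ on $\cL_a$ by \eqref{eq:minmax}. Hence $W_{a-1}=W_a>W_{a+1}$. By Theorem~\ref{thm:topheavy} this forces $2a>r$, that is, $a+b\ge r$.

Conversely, let $(a,b)$ satisfy the stated inequalities. If $b>a$, use Lemma~\ref{lem:construction}. If $b\in\{a-1,a\}$, take the uniform matroid $U_{r,a+b}$. For $k\le r-2$ its growth rates on $\cL_k$ all equal $(a+b-k)/(k+1)$. This number is at least $1$ exactly when $k<a$, and at most $1$ exactly when $k\ge b$. Since $a,b\le r-1$, Lemma~\ref{lem:hall} shows that this matroid realizes $(a,b)$.
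\end{proof}

\subsection*{What remains open.}
Our results do not determine the indices at which the inequality $W_k^2\ge W_{k-1}W_{k+1}$ holds for all matroids. In particular, we do not decide the case $k=3$. By \eqref{eq:variance}, in a counterexample to that case the growth rate of a uniformly random line would have variance greater than one third of its squared mean.

\end{document}
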